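\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The Number of Unstable Shape Moduli of $T^d$ and the Casimir Effect on $M^D\times T^d$ Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the directions in which the Casimir energy destabilizes the shape of a flat torus $T^d$. Existing no-go theorems use the trace of the Hessian and guarantee one such direction. We prove that a stationary shape with negative Casimir energy always has at least $d-1$, and we bound all $d-1$ eigenvalues. This holds for any $D$ and $d$, for massless bosons and fermions with arbitrary twists, and for periodic bosons of any mass. Both the number and the bound are optimal in every dimension. The proof evaluates the Hessian on spinor-valued deformations of the metric, and it extends to flux vacua. In particular, every $AdS_4\times T^7$ or $AdS_3\times T^8$ Casimir vacuum of M-theory supported by seven-form flux has at least six modes below the Breitenlohner--Freedman bound.
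\end{abstract}

\section*{Introduction}

Quantum fields on a compact space have a vacuum energy which depends on its geometry \cite{Bordag}. If the compact space is a torus of extra dimensions, this Casimir energy is a potential for the volume and for $(d-1)(d+2)/2$ shape moduli. The physical importance of the shape was stressed by Dienes \cite{Dienes}. Oikonomou \cite{Oik} studied a massive and a massless scalar on $M^D\times T^2_\theta$ as a function of the angle $\theta$ at equal radii, and found no stabilization. Pont\'on and Poppitz \cite{PP} had shown that a repulsive Casimir energy selects the hexagonal torus, while an attractive one is unbounded below.

In higher dimensions much of the work concerns extreme shapes. These are the minima of the Epstein zeta function, recently determined for $d=3,4$ by Luo and Wei \cite{LW}. A vacuum may however sit at any stationary shape, and the general information available there comes from the Laplacian on moduli space. Its positivity excludes local maxima of the Epstein zeta function \cite{SS,ERS}. Zhang \cite{Zhang} used it to exclude shape minima of a negative massless Casimir energy. The strongest result is due to Aparici, Basile, Bento and Montero \cite{ABBM}. They showed that toroidal AdS vacua of supergravity supported by fluxes and Casimir energy have at least one mode below the Breitenlohner--Freedman (BF) bound \cite{BF}. This generalized the instability found in \cite{ABR} for the $AdS_4\times T^7$ solution of \cite{DDMT}.

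A trace cannot tell whether one mode is unstable or many. In this article we determine the least possible number. At a stationary shape, the ordered eigenvalues of the Hessian of the Casimir energy $\mathcal E_c$ obey
\begin{equation}\label{main}
\lambda_1\le\dots\le\lambda_{d-1}\le\frac{D(D+d)}{2d(d+2)}\,\mathcal E_c .
\end{equation}
For massless fields the right side is the mean eigenvalue, so the Laplacian gives (\ref{main}) for $\lambda_1$ alone. We show that neither the number $d-1$ nor the constant can be improved, and we obtain the corresponding statements with fluxes.

The number $d-1$ has a precursor in the limit $D\to\infty$ for periodic bosons. There only the shortest lattice vectors matter, and the count follows from Ash's Morse theory of eutactic forms \cite{Ash}. At finite $D$ all lattice vectors contribute, with weights of both signs if the fields are twisted. Our tool is the map $\psi\mapsto\gamma_{(i}\psi_{j)}$, familiar from the supersymmetry variation of the metric. Its adjoint was used in \cite{Wang} to prove stability of manifolds with parallel spinors. Its use to count instabilities appears to be new.

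Section 1 fixes the spectrum and the shape deformations. Section 2 proves (\ref{main}) and its optimality. Section 3 adds fluxes and treats M-theory, and section 4 contains the conclusions.

\section{Eigenfunctions and Eigenvalues on $M^D\times T^d$}

Let $T^d=\mathbb R^d/\Lambda$ have volume $\mathcal V$, with $D\ge1$ and $d\ge2$, and put $s=(D+d)/2$. We consider finitely many free fields. Each real physical degree of freedom $a$ has a mass $m_a$, a sign $\epsilon_a$ ($+1$ for bosons, $-1$ for fermions) and a twist $\alpha_a$, so that it acquires the phase $e^{2\pi i\alpha_a\cdot v}$ under translation by $v\in\Lambda$. The eigenfunctions and eigenvalues are
\begin{equation}
e^{ip\cdot x+2\pi i(k+\alpha_a)\cdot y},\qquad p^2+4\pi^2|k+\alpha_a|^2+m_a^2,\qquad k\in\Lambda^*.
\end{equation}
For the torus $T^2_\theta$ with radii $R_1,R_2$ one has
\begin{equation}
4\pi^2|k|^2=\frac1{\sin^2\theta}\Big(\frac{n_1^2}{R_1^2}+\frac{n_2^2}{R_2^2}-\frac{2n_1n_2\cos\theta}{R_1R_2}\Big).
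\end{equation}
The factor $1/\sin^2\theta$ also multiplies the cross term, where it is missing in \cite{Oik}.

The field content enters only through
\begin{equation}
\chi_m(v)=\sum_{a:\,m_a=m}\epsilon_a\cos(2\pi\alpha_a\cdot v).
\end{equation}
We assume throughout that
\begin{equation}\label{P}
\chi_m(v)\ge0\quad\text{for all }m>0\text{ and all }v\in\Lambda .
\end{equation}
The massless fields are unrestricted. Condition (\ref{P}) allows periodic bosons of any mass. It also allows massive supermultiplets with periodic bosons and arbitrarily twisted fermions.

Let $\mathcal S$ be the space of real traceless symmetric $d\times d$ matrices, with $\|H\|^2=\tr H^2$. A change of shape at fixed volume is
\begin{equation}\label{def}
|v|^2\longrightarrow v^Te^{\eta H}v,\qquad H\in\mathcal S,
\end{equation}
with the phases held fixed. These curves are the geodesics of the shape space $SL(d,\mathbb R)/SO(d)$. The second $\eta$-derivative of an energy at $\eta=0$ is therefore its Hessian, a quadratic form on $\mathcal S$. We write $\lambda_1\le\lambda_2\le\dots$ for its eigenvalues and $\bar\lambda$ for their mean.

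\section{Casimir energy and Casimir force for massive and massless fields on $M^D\times T^d$}

\subsection{Casimir energy with general shape}

The one-loop vacuum energy per unit volume of the non-compact space is
\begin{equation}
-\frac12\sum_a\epsilon_a\int_0^\infty\frac{dt}{t}\,\frac{e^{-m_a^2t}}{(4\pi t)^{D/2}}\sum_{k\in\Lambda^*}e^{-4\pi^2t|k+\alpha_a|^2}.
\end{equation}
Poisson summation turns the sum over $k$ into a sum over $v\in\Lambda$. The term $v=0$ is proportional to $\mathcal V$ and renormalizes the bulk cosmological constant. It is the origin of the radius-dependent pole found in \cite{Oik} for even $D$. What remains is the standard expression
\begin{equation}\label{E}
\mathcal E_c=-\mathcal V\sum_m\sum_{v\ne0}\chi_m(v)f_m(|v|^2),\qquad
f_m(x)=\frac12\int_0^\infty\frac{dt}{t}\,\frac{e^{-m^2t-x/4t}}{(4\pi t)^{s}} .
\end{equation}
We have $f_0(x)=\Gamma(s)/(2\pi^sx^s)$ and $|f_m^{(j)}|\le|f_0^{(j)}|$. Since $2s>d$, the sum and its shape derivatives converge absolutely. In particular, and in contrast with \cite{Oik}, the Casimir energy of a periodic scalar is finite and negative for every $D$, every mass and every shape.

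Integrating the $t$-derivatives of $t^{-s-1}e^{-m^2t-x/4t}$ and $t^{-s}e^{-m^2t-x/4t}$ over $(0,\infty)$ gives
\begin{equation}\label{ode}
xf_m''+(s+1)f_m'=\frac{m^2}{4}f_m,\qquad -xf_m'\ge sf_m,
\end{equation}
with equality in the second relation for $m=0$. Write $u=v/|v|$ and define
\begin{equation}
w_v=-\mathcal V|v|^2\sum_m\chi_m(v)f_m'(|v|^2),\qquad
\Sigma=\sum_{v\ne0}w_v\,uu^T,\qquad W=\tr\Sigma .
\end{equation}
The weights $w_v$ can have either sign. Along (\ref{def}) the first derivative of $\mathcal E_c$ is $\tr(H\Sigma)$. The Casimir force on the shape is thus $-\Sigma_0$, where $\Sigma_0=\Sigma-(W/d)I$, and the shape is stationary exactly when $\Sigma_0=0$.

The second derivative of $f_m(v^Te^{\eta H}v)$ at $\eta=0$ is $f_m''\,(v^THv)^2+f_m'\,|Hv|^2$. We eliminate $f_m''$ with (\ref{ode}). By (\ref{P}), the terms containing $m^2$ make a non-positive contribution to the Hessian $Q_c$ of $\mathcal E_c$. Hence
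\begin{equation}\label{Q}
Q_c(H)\le-\sum_{v\ne0}w_v\big[(s+1)(u^THu)^2-|Hu|^2\big],\qquad W\ge-s\,\mathcal E_c ,
\end{equation}
where the second inequality also follows from (\ref{P}) and (\ref{ode}). Both are equalities if all fields are massless.

\subsection{Spinor-valued deformations}

The difficulty with (\ref{Q}) is that it involves the fourth moments of the weights, whereas stationarity fixes only the second moments. We now construct a large space of deformations on which the fourth moments drop out.

Let $\gamma_1,\dots,\gamma_d$ be Hermitian matrices on $S=\mathbb C^n$ with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. They are auxiliary and are unrelated to the field content. An element $H\in\mathcal S\otimes S$ is a traceless symmetric matrix whose entries are spinors, or equivalently a list of $n$ complex matrices $H^\alpha$. We extend a real quadratic form $Q$ on $\mathcal S$ by
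\[
Q(H)=\sum_{\alpha=1}^n\big[Q(\operatorname{Re}H^\alpha)+Q(\operatorname{Im}H^\alpha)\big].
\]
Inequalities between forms are preserved, and squares of linear expressions in $H$ become squared norms. The extended form has the same eigenvalues as $Q$, with each multiplicity multiplied by $n$. The min-max principle then gives the following.

\begin{lemma}\label{count}
If $Q(H)\le\lambda\|H\|^2$ on a complex subspace of $\mathcal S\otimes S$ of dimension $j$, then at least $j/n$ eigenvalues of $Q$ on $\mathcal S$ are $\le\lambda$. The same holds with both inequalities strict.
\end{lemma}

Consider the $\gamma$-traceless vector-spinors,
\begin{equation}
\Psi=\Big\{\psi=(\psi_1,\dots,\psi_d)\in S^d:\ \sum_j\gamma_j\psi_j=0\Big\},\qquad\dim\Psi=(d-1)n .
\end{equation}
For $\psi\in\Psi$ put
\begin{equation}
(H_\psi)_{ij}=\tfrac12(\gamma_i\psi_j+\gamma_j\psi_i).
\end{equation}
This matrix is symmetric and traceless. We write $\gamma(u)=\sum u_i\gamma_i$, $\psi(u)=\sum u_i\psi_i$ and $|\psi|^2=\sum|\psi_i|^2$.

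\begin{lemma}\label{spin}
For $\psi\in\Psi$ and every unit vector $u$,
\begin{equation}\label{ids}
|u^TH_\psi u|^2=|\psi(u)|^2,\qquad
|H_\psi u|^2=\frac{(d+4)|\psi(u)|^2+|\psi|^2}{4},\qquad
\|H_\psi\|^2=\frac{d+2}{2}|\psi|^2 .
\end{equation}
\end{lemma}

\noindent\emph{Proof.} We have $u^TH_\psi u=\gamma(u)\psi(u)$, and $\gamma(u)$ is unitary. This gives the first identity. Next, $2(H_\psi u)_i=\gamma_i\psi(u)+\gamma(u)\psi_i$, so
\[
4|H_\psi u|^2=d\,|\psi(u)|^2+|\psi|^2+2\operatorname{Re}\Big\langle\psi(u),\sum_i\gamma_i\gamma(u)\psi_i\Big\rangle .
\]
Since $\gamma_i\gamma(u)=2u_i-\gamma(u)\gamma_i$ and $\sum\gamma_i\psi_i=0$, the last sum equals $2\psi(u)$. This gives the second identity. Summing it over an orthonormal basis of vectors $u$ gives the third. $\square$

\medskip
The first identity is the essential one, because it replaces a quartic function of $u$ by a quadratic one. The third shows that $\psi\mapsto H_\psi$ is injective.

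\subsection{The number of unstable directions}

For a real symmetric matrix $A$ let $A[\psi]=\sum A_{ij}\langle\psi_i,\psi_j\rangle$, so that $\sum_vw_v|\psi(u)|^2=\Sigma[\psi]$. Substituting (\ref{ids}) in (\ref{Q}) we obtain
\begin{equation}\label{key}
Q_c(H_\psi)\le-\Big(s-\frac d4\Big)\Sigma[\psi]+\frac W4|\psi|^2
=-\frac{D}{2d}\,W|\psi|^2-\frac{2D+d}{4}\,\Sigma_0[\psi].
\end{equation}
We use $W\ge-s\mathcal E_c$ and $|\Sigma_0[\psi]|\le\|\Sigma_0\|_{\rm op}|\psi|^2$, where $\|\cdot\|_{\rm op}$ is the operator norm, and divide by $\|H_\psi\|^2$. The resulting bound holds on a subspace of dimension $(d-1)n$, so Lemma \ref{count} proves our main result.

\begin{theorem}\label{T1}
Under condition (\ref{P}), at every shape and every volume,
\begin{equation}
\lambda_{d-1}\le\frac{D(D+d)}{2d(d+2)}\,\mathcal E_c+\frac{2D+d}{2(d+2)}\,\|\Sigma_0\|_{\rm op}.
\end{equation}
In particular (\ref{main}) holds at every stationary shape. If $\mathcal E_c<0$ there, at least $d-1$ shape moduli are tachyonic.
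\end{theorem}

For massless fields (\ref{key}) is an equality, so the argument applies to $-Q_c$ too. At a stationary shape there are then at least $d-1$ eigenvalues at or below the mean, and at least $d-1$ at or above it.

\subsection{The case of equal radii}

We now show that Theorem \ref{T1} is optimal. Let $\Lambda=\ell\,\mathbb Z^d$. Suppose that all bosons are periodic and that all fermions, if there are any, are antiperiodic along each of the $d$ axes. Signed permutations of the axes preserve the weights, so $\Sigma_0=0$. Invariance under sign changes also makes the matrices $H^{ij}=e_ie_j^T+e_je_i^T$, $i<j$, mutually orthogonal for $Q_c$.

In (\ref{E}) put $b=\ell^2/4t$, and define
\[
\vartheta_\pm(b)=\sum_{k\in\mathbb Z}(\pm1)^ke^{-bk^2},\qquad\rho_\pm=-2b\,\vartheta_\pm'/\vartheta_\pm .
\]
The function $\vartheta_+$ decreases, while $\sqrt b\,\vartheta_+=\sqrt\pi\sum_ke^{-\pi^2k^2/b}$ increases. Hence $0<\rho_+<1$. The product formula $\vartheta_-=\prod_{k\ge1}(1-e^{-2kb})(1-e^{-(2k-1)b})^2$ shows that $0<\vartheta_-<1$ and $\rho_-<0$.

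With a positive measure in $t$, a boson contributes $-(\vartheta_+^d-1)$ to $\mathcal E_c$ and a fermion contributes $\vartheta_-^d-1$. So $\mathcal E_c<0$. The second derivative of the lattice sum along $H^{ij}$ is
\begin{equation}
\sum_{k\in\mathbb Z^d}(\pm1)^{k_1+\dots+k_d}\big[4b^2k_i^2k_j^2-b(k_i^2+k_j^2)\big]e^{-b|k|^2}=\vartheta_\pm^d\,\rho_\pm(\rho_\pm-1).
\end{equation}
This is negative for bosons and positive for fermions. After multiplication by $-\epsilon_a$, every field contributes positively to $Q_c(H^{ij})$. Thus $Q_c$ is positive definite on a subspace of dimension $d(d-1)/2$, whose codimension is $d-1$. Together with Theorem \ref{T1} this fixes the signature.

To test the constant, keep the cubic lattice and take a multiplet of massless bosons whose twists are the images of some $\alpha$ under all signed permutations. Again $\Sigma_0=0$. By cubic symmetry, the anisotropic part of the fourth moments is proportional to the single number
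\[
\delta=\sum_{v\neq0}w_vh(u),\qquad h(u)=\sum_iu_i^4-\frac3{d+2}.
\]
As functions of $\alpha$, $W$ and $\delta$ are linearly independent, since the ratio $h(u)$ of their Fourier coefficients is not constant. Choose two multiplets whose pairs $(W,\delta)$ are independent. Suitable integer combinations of them, with negative coefficients realized by fermions, have $W>0$ and $\delta/W$ arbitrarily small. In the limit $\sum w_v(u^THu)^2=2W\|H\|^2/d(d+2)$, and by (\ref{Q}) every eigenvalue equals the right side of (\ref{main}). We have proved the following.

\begin{theorem}\label{T2}
For periodic bosons and antiperiodic fermions obeying (\ref{P}), the cubic torus of any size is stationary and has $\mathcal E_c<0$. It has exactly $d-1$ negative and $d(d-1)/2$ positive eigenvalues. Moreover, for every $D$ and $d$, the constant in (\ref{main}) cannot be increased for $\mathcal E_c<0$, even in the bound on $\lambda_1$ alone.
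\end{theorem}

For the periodic scalar of \cite{Oik}, of any mass, the point $R_1=R_2$, $\theta=\pi/2$ is therefore stable against changes of $\theta$ at fixed area and unstable against changes of $R_1/R_2$. At $\theta=\pi/3$ hexagonal symmetry makes the two eigenvalues equal, so both are negative.

\section{Casimir energy with fluxes}

\subsection{General fluxes}

Let $D\ge3$, set the bulk cosmological constant to zero, and add constant $p_A$-form fluxes on $T^d$ with energies $E_A\ge0$. As in \cite{ABBM}, the Einstein frame potential is
\begin{equation}\label{V}
V=\Omega\,(\mathcal E_c+E_F),\qquad E_F=\sum_AE_A,\qquad\Omega\propto\mathcal V^{-D/(D-2)},
\end{equation}
with the flat-space Casimir energy (\ref{E}). We normalize $\Omega=1$ at the stationary point under study. In this section $Q$ and $\lambda_i$ refer to the shape Hessian of $V$.

A $p_A$-form is dual to a multivector $\omega_A$ of degree $q_A=d-p_A$, which we normalize by $E_A=|\omega_A|^2$. Along (\ref{def}) this energy becomes $\langle\omega_A,e^{\eta\hat H}\omega_A\rangle$, where $\hat H=\sum H_{ij}\,e_i\wedge\iota_j$ and $\iota_j$ is contraction with $e_j$. The first and second derivatives of $E_F$ are therefore $\tr(H\sigma)$ and $\sum_A|\hat H\omega_A|^2$, with
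\begin{equation}
\sigma_{ij}=\sum_A\langle\iota_i\omega_A,\iota_j\omega_A\rangle,\qquad\sigma\ge0,\qquad\tr\sigma=\sum_Aq_AE_A .
\end{equation}
Let $r$ be the rank of $\sigma$. Its range $U$ is the smallest subspace from which all the $\omega_A$ can be built. Top-form fluxes have $r=0$, and each $(d-1)$-form flux adds at most one to $r$.

The shape is stationary when
\begin{equation}
\Sigma+\sigma=c\,I,\qquad c=\frac{W+\tr\sigma}{d}.
\end{equation}
If $\mathcal E_c<0$, then $c>0$ by (\ref{Q}). Eliminating $\Sigma$ and $W$ from (\ref{key}) gives
\begin{equation}\label{keyF}
Q(H_\psi)\le-\Big(\frac{Dc}{2}+\frac{\tr\sigma}{4}\Big)|\psi|^2+\frac{2D+d}{4}\,\sigma[\psi]+\sum_A|\hat H_\psi\omega_A|^2 ,
\end{equation}
with equality for massless fields.

Choose the axes so that $e_1,\dots,e_r$ span $U$, and impose $\psi_1=\dots=\psi_r=0$. This leaves a subspace of $\Psi$ of dimension at least $(d-1-r)n$. On it $\sigma[\psi]=0$, and since $\iota_j\omega_A=0$ for $j>r$,
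\[
\hat H_\psi\omega_A=\frac12\sum_{i>r}\sum_{j\le r}\gamma_j\psi_i\otimes e_i\wedge\iota_j\omega_A .
\]
Terms with different $i$ are orthogonal. Using the symmetry of $\sigma$,
\[
\sum_A|\hat H_\psi\omega_A|^2=\frac14\sum_{i>r}\sum_{j,l}\sigma_{jl}\langle\psi_i,\gamma_j\gamma_l\psi_i\rangle=\frac{\tr\sigma}{4}|\psi|^2 .
\]
This cancels the $\tr\sigma$ term in (\ref{keyF}), leaving $Q(H_\psi)\le-\tfrac12Dc|\psi|^2$. Lemma \ref{count} now yields the following.

\begin{theorem}\label{T3}
Assume (\ref{P}) and $r\le d-2$. At every stationary shape of $V$,
\begin{equation}\label{lamF}
\lambda_{d-1-r}\le-\frac{Dc}{d+2}.
\end{equation}
\end{theorem}

For massless fields there is also a count with no condition on $r$. The last two terms of (\ref{keyF}) are non-negative. Hence the eigenvalues of $Q$ restricted to $\{H_\psi:\psi\in\Psi\}$ are at least $-\lambda_*$, where
\begin{equation}
\lambda_*=\frac{2Dc+\tr\sigma}{2(d+2)} .
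\end{equation}
Their mean is $\bar\lambda$. Indeed, this mean is a linear function of $Q$, and it is rotation invariant because $\psi\mapsto H_\psi$ commutes with $Spin(d)$. As $\mathcal S$ is irreducible, it is a multiple of the trace of $Q$. The multiple is fixed by taking $Q=\|\cdot\|^2$.

If a fraction $\phi$ of the restricted eigenvalues lies below $-\tau$, it follows that $\bar\lambda\ge-\phi\lambda_*-(1-\phi)\tau$. Solving for $\phi$ and applying Lemma \ref{count} gives the next result.

\begin{theorem}\label{T4}
For massless fields and arbitrary fluxes, suppose that $\bar\lambda<-\tau$ at a stationary shape. Then the number of eigenvalues below $-\tau$ is at least
\begin{equation}\label{frac}
(d-1)\,\frac{-\bar\lambda-\tau}{\lambda_*-\tau}.
\end{equation}
\end{theorem}

The number (\ref{frac}) is positive, so this contains the trace test of \cite{ABBM}. Their Laplace equations (3.9) and (3.15) read, in our notation,
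\begin{equation}\label{mean}
\bar\lambda=\frac{D(D+d)}{2d(d+2)}\,\mathcal E_c+\sum_A\frac{q_A(d-q_A)}{d(d-1)}\,E_A .
\end{equation}

\subsection{The case of anti-de Sitter vacua}

Suppose that the volume is stationary too, and that $V<0$. The AdS radius $L$ is given by $|V|=\tfrac12(D-1)(D-2)M_{\rm Pl}^2/L^2$. The kinetic term of the shape is $-\tfrac18M_{\rm Pl}^2\tr(\partial H)^2$, so the shape masses are
\begin{equation}\label{mass}
\mu_i^2L^2=2(D-1)(D-2)\,\frac{\lambda_i}{|V|}.
\end{equation}
The BF bound is $\mu^2L^2\ge-(D-1)^2/4$. If there are further scalars, such as axions or Wilson lines, the min-max principle shows that the full mass matrix has at least as many eigenvalues below any threshold as the shape block.

Under $\Lambda\to e^\eta\Lambda$, the factor $\Omega\mathcal V$ scales as $e^{-2d\eta/(D-2)}$ and $E_A/\mathcal V$ scales as $e^{-2p_A\eta}$. The derivative of $\mathcal E_c/\mathcal V$ is $2W/\mathcal V$. Stationarity of the volume therefore means
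\begin{equation}\label{vol}
\sum_Ap_AE_A=W+\frac{d\,|V|}{D-2},\qquad\text{and hence}\qquad c=E_F-\frac{|V|}{D-2}.
\end{equation}
Now $p_A\le d$ and $W\ge-s\mathcal E_c=s(E_F+|V|)$. So (\ref{vol}) implies $d>D$ and
\[
E_F\ge\frac{D(D+d-2)}{(D-2)(d-D)}|V|,\qquad c\ge\frac{(D-1)(D+d)}{(D-2)(d-D)}|V| .
\]
By Theorem \ref{T3} and (\ref{mass}), \emph{every AdS vacuum of (\ref{V}) has at least $d-1-r$ shape moduli with}
\begin{equation}\label{ads}
\mu^2L^2\le-\frac{2D(D+d)(D-1)^2}{(d+2)(d-D)} .
\end{equation}
They all violate the BF bound if $8D(D+d)>(d+2)(d-D)$, which includes every $d\le22$.

We apply this to eleven-dimensional supergravity, where all fields are massless. According to \cite{ABBM}, parametric control requires $2p>D+d$ for each flux. This leaves the seven-form flux on $T^7$ or $T^8$. The following statements hold for every shape and every spin structure.

\medskip\noindent\emph{$AdS_4\times T^7$ with seven-form flux.} Here $r=0$, and (\ref{ads}) gives six modes with $\mu^2L^2\le-88/3$, while the BF bound is $-9/4$. The trace guarantees one such mode. The number six is optimal, since by Theorem \ref{T2} the cubic vacuum of \cite{DDMT} has exactly six tachyonic shape moduli.

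\medskip\noindent\emph{$AdS_3\times T^8$ with seven-form flux.} Here $r=1$, and (\ref{vol}) gives $E_F=9|V|$ and $c=8|V|$. By (\ref{lamF}) there are six modes with $\mu^2L^2\le-48/5$, while the BF bound is $-1$. The trace (\ref{mean}) guarantees only one mode with $\mu^2L^2\le-15/4$, so both the number and the mass bound improve.

\medskip\noindent\emph{$AdS_4\times T^7$ with an arbitrary four-form flux added.} Choose units with $\mathcal E_c=-1$, and let $x$ be the energy of the four-form flux. Then $W=11/2$ and $\tr\sigma=3x$. Equation (\ref{vol}) gives $|V|=(1-2x)/7$, so $0\le x<1/2$. The BF threshold is $\tau=3|V|/16$, and
\[
\bar\lambda=-\frac{44-36x}{126},\qquad\lambda_*=\frac{44+45x}{126},\qquad
\frac{-\bar\lambda-\tau}{\lambda_*-\tau}=\frac{325-234x}{325+414x}>\frac{52}{133}>\frac13 .
\]
By Theorem \ref{T4}, at least three modes violate the BF bound, whatever the fluxes are.

\section{Conclusions}

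We have found the least number of unstable shape moduli at a stationary point of a negative Casimir energy on $M^D\times T^d$. It is $d-1$, for all massless spectra and for all massive spectra obeying (\ref{P}), and the cubic torus attains it. The optimal eigenvalue bound (\ref{main}) holds for all $d-1$ of these modes.

With fluxes of rank $r$, at least $d-1-r$ of the instabilities survive, and in AdS vacua they obey (\ref{ads}). For the M-theory vacua supported by seven-form flux, this raises the number of guaranteed BF-violating modes from one to six. For fluxes of large rank we have only the estimate (\ref{frac}), and we do not claim that it is optimal.

The analysis is at one loop and for tori. It does not cover massive fields which violate (\ref{P}), such as an excess of periodic massive fermions. Nor does it extend to flat manifolds with holonomy, where a perturbatively stable vacuum on $T^7/\mathbb Z_2^3$ was found in \cite{ABBM}. It would be interesting to know how the least number of instabilities depends on the holonomy group.

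\begin{thebibliography}{99}

\bibitem{Bordag} M. Bordag, U. Mohideen, V. M. Mostepanenko, Phys. Rep. 353, 1 (2001)

\bibitem{Dienes} K. R. Dienes, Phys. Rev. Lett. 88, 011601 (2002)

\bibitem{Oik} V. K. Oikonomou, The shape of compact toroidal dimensions $T^d_\theta$ and the Casimir effect on $M^D\times T^d_\theta$ spacetime, arXiv:0905.4928

\bibitem{PP} E. Pont\'on, E. Poppitz, Casimir energy and radius stabilization in five and six dimensional orbifolds, arXiv:hep-ph/0105021

\bibitem{LW} S. Luo, J. Wei, On Sarnak--Str\"ombergsson conjecture, arXiv:2609.17356; On minima of theta and Epstein zeta functions in dimension four, arXiv:2609.37615

\bibitem{SS} P. Sarnak, A. Str\"ombergsson, Invent. Math. 165, 115 (2006)

\bibitem{ERS} Y. Eisenberg, O. Regev, N. Stephens-Davidowitz, A tight reverse Minkowski inequality for the Epstein zeta function, arXiv:2201.05201

\bibitem{Zhang} A. Zhang, A Casimir turning point as the beginning of a small flat universe, arXiv:2610.24905

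\bibitem{ABBM} M. Aparici, I. Basile, B. Valeixo Bento, M. Montero, Scale-separated AdS vacua on Riemann-flat manifolds, arXiv:2610.27058

\bibitem{BF} P. Breitenlohner, D. Z. Freedman, Ann. Phys. 144, 249 (1982)

\bibitem{ABR} M. Aparici, I. Basile, N. Risso, Instabilities in scale-separated Casimir vacua, arXiv:2507.17802

\bibitem{DDMT} G. B. De Luca, N. De Ponti, A. Mondino, A. Tomasiello, SciPost Phys. 15, 039 (2023)

\bibitem{Ash} A. Ash, On eutactic forms, Canad. J. Math. 29, 1040 (1977)

\bibitem{Wang} M. Y. Wang, Indiana Univ. Math. J. 40, 815 (1991); X. Dai, X. Wang, G. Wei, Invent. Math. 161, 151 (2005)

\end{thebibliography}
\end{document}
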